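# An exact work fluctuation theorem and the maximal work for a Brownian particle in a non-confining potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an overdamped particle in a potential that vanishes at infinity and is driven in a bounded region $K$. Trajectories that visit $K$ obey an exact work fluctuation theorem, whose partition function is a Boltzmann-weighted Wiener sausage volume. A refinement bounds the average work without any reference to the protocol. For a particle that starts in $K$, we then determine the largest average work extractable in a long time $\tau$, up to an error that tends to zero. It equals the initial free energy plus $k_BT\ln\Lambda_d$. Here $\Lambda_d=\mathrm{Cap}(K)D\tau/e$ in dimension $d\ge3$, $\Lambda_2=4\pi D\tau/(e\ln\tau)$, and $\Lambda_1=c\sqrt{D\tau}$. The universal constant $c$ is given by a convex variational problem and satisfies $1.08<c<1.19$.

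## I. Introduction

A Brownian particle in a confining potential relaxes to the Boltzmann density. If the potential is then changed, the work $W$ obeys the Jarzynski equality [1],
$$\langle e^{-W/k_BT}\rangle=Z_f/Z_i ,$$
where $Z_i$ and $Z_f$ are the initial and final partition functions. Hence $\langle W\rangle\ge\Delta F$. This bound is useful for two reasons: it is known before a protocol is chosen, and suitable protocols approach it.

If the potential vanishes at infinity, both partition functions diverge. Aghion, Kessler and Barkai [2] showed that the one-dimensional density then approaches a Gaussian times the Boltzmann factor. Farago [3] computed the late-time free energy in a static well.

Streißnig and Kantz [4] treated a driven well. Taking the Gauss–Boltzmann form as the initial density, they obtained a fluctuation theorem and the bound
$$\langle W\rangle\ge\Delta G+\Big\langle\int_{t_0}^{t_1}\frac{k_BT-x_t\,\partial_xV(x_t,t)}{2t}\,dt\Big\rangle , \tag{1}$$
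where $\Delta G$ is built from the Gauss–Boltzmann normalization. This result rests on an approximate initial density. Its right-hand side is also an average over the driven process, so it does not say how much work can be extracted. Their simulations show that a cycle can deliver work, which leaves open how much.

The question of this article is therefore the following. What replaces $\Delta F$ for a non-confining potential, as a bound that is exact, independent of the protocol, and attainable?

When the potential can be shaped in all of space, minimal work is an optimal transport problem [5,6]. Restricted control has been studied for symmetry, modularity and coarse-graining constraints [7], and for potentials with few parameters [8]. Our restriction is that the control has finite range in an infinite medium. To our knowledge, the bound (12) and the optimal values (16) and (21) below are new.

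## II. Setting up the problem

We use units with $k_BT=D=1$. The particle moves in $\mathbb R^d$ according to
$$\dot x_t=-\nabla V(x_t,t)+\sqrt2\,\xi_t,\qquad 0\le t\le\tau ,$$
with unit white noise $\xi_t$.

A *protocol* is a deterministic potential $V(x,t)$ that is smooth in $x$, bounded together with its spatial derivatives, and vanishes as $|x|\to\infty$. It may have finitely many jumps in time (quenches), including at $0$ and $\tau$. Between them it is differentiable in $t$, with $\sup_x|\partial_tV|$ integrable. It leads from a given potential $V_i$ to a given potential $V_f$. The work is $W=\int_0^\tau\partial_tV(x_t,t)\,dt$, jumps included.

The initial density $\rho_0$ has finite entropy and second moment. With $\mu=\ln\rho+V$, the Fokker–Planck equation reads $\partial_t\rho=\nabla\cdot(\rho\nabla\mu)$. Differentiating the free energy $F=\int\rho\mu$ gives the standard balance [9]
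$$\langle W\rangle=F_f-F_i+\Sigma,\qquad \Sigma=\int_0^\tau\!\!\int\rho|\nabla\mu|^2 . \tag{2}$$

Let $K$ be the closure of a bounded connected open set with smooth boundary. We call a protocol *local* if, outside $K$, it equals a fixed potential $U(x)$ at all times. Inside $K$ it is arbitrary.

Let $h_t(x)$ be the probability that a particle started at $x$ in the potential $U$ visits $K$ by time $t$. Then $h_t=1$ on $K$. Outside $K$,
$$\partial_th_t=\mathcal Lh_t\ge0,\qquad \mathcal L=\Delta-\nabla U\cdot\nabla .$$
For $U=0$, the integral $S(t)=\int h_t$ is the mean volume of the Wiener sausage, the set swept out by a diffusing copy of $K$.

## III. A motivating special case: A single quench

Suppose that $\tau=0$ and that $\rho_0$ is the Boltzmann density restricted to $K$. Then $W=V_f(x_0)-V_i(x_0)$, so
$$\langle e^{-W}\rangle=\int_Ke^{-V_f}\Big/\int_Ke^{-V_i}.$$
No divergence occurs, because only $K$ is counted. For $\tau>0$, we should expect to count every point from which $K$ can be reached in time.

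A quench also shows where work can come from. Let $\rho_0$ be smooth and vanish outside $K$. Switch to $V=-\ln m$, where $m\ge a\rho_0$ for some $a>0$. The average work of this step is
$$-\int\rho_0(\ln m+V_i)\le-\ln a-F_i . \tag{3}$$
A deep well thus yields as much work as we like, but it must be removed again. The real issue is how large $a$ can be if the well is to be emptied cheaply within the time $\tau$.

## IV. Derivation of an exact work fluctuation theorem

We use Crooks's path-reversal argument [10], in the form given for diffusions in [11]. Fluctuation theorems restricted to a class of trajectories are known in general [12]. The point here is the choice of the class.

Let $\mathbf Q$ be the measure on free Brownian paths with Lebesgue-distributed starting point. It is invariant under time reversal. Let $\mathbf P$ be the measure on driven paths with starting point distributed as $e^{-V_i}dx$. Both measures have infinite mass.

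Girsanov's formula gives the weight $\exp(-\frac12\int\nabla V\cdot dx-\frac14\int|\nabla V|^2dt)$. Itô's formula gives
$$\int\nabla V\cdot dx=V_f(x_\tau)-V_i(x_0)-W-\int\Delta V\,dt .$$
Therefore
$$\frac{d\mathbf P}{d\mathbf Q}=e^{W/2}\exp\Big[-\frac{V_i(x_0)+V_f(x_\tau)}2+\int_0^\tau\Big(\frac{\Delta V}2-\frac{|\nabla V|^2}4\Big)dt\Big].$$
Reversing both the path and the protocol changes the sign of $W$ and leaves the second factor unchanged. Hence $e^{-W}\mathbf P$ is the time reversal of the measure $\mathbf P^R$ belonging to the reversed protocol.

Let $A$ be the event that the path visits $K$. It is invariant under reversal. The masses $Z=\mathbf P(A)$ and $Z^R=\mathbf P^R(A)$ are finite, because the drift is bounded. Normalizing both measures on $A$, we obtain
$$\langle e^{-W}\rangle_A=\frac{Z^R}{Z},\qquad p_A(W)=\frac{Z^R}{Z}\,e^{W}p_A^R(-W), \tag{4}$$
where $p_A$ and $p_A^R$ are the two work distributions. For an arbitrary initial density, with $\mu_0=\ln\rho_0+V_i$, the same identity gives
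$$\big\langle \mathbf 1_A\,e^{-W-\mu_0(x_0)}\big\rangle\le Z^R, \tag{5}$$
with equality if $\rho_0>0$ everywhere. The case of equality includes the true density of a particle that has relaxed for any time $t_0>0$, as in [4].

Equations (4) and (5) hold for every protocol. If the protocol is local, the particle does not feel the driving before its first visit to $K$. Thus
$$Z=\int h_\tau e^{-V_i},\qquad Z^R=\int h_\tau e^{-V_f}. \tag{6}$$
Equations (4)–(6) are the work fluctuation theorem. They involve no approximation, and the only path functional in the exponent is the work.

If the particle starts in $K$, then $A$ is certain. Markov's and Jensen's inequalities applied to (5) give
$$\mathrm{Prob}\big[-W\ge\mu_0(x_0)+\ln Z^R+z\big]\le e^{-z},\qquad -\langle W\rangle\le F_i+\ln Z^R. \tag{7}$$
The second bound is not yet optimal.

## V. Derivation of a sharper bound on the average work

Consider a local protocol. Let $g(x,t)$ and $\chi(x,t)$ be continuous functions that do not depend on $x$ inside $K$ and are smooth outside $K$ up to the boundary. We assume that they and their derivatives grow at most quadratically, and their gradients at most linearly. Put $\psi=g+\chi$.

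The Fokker–Planck equation and completion of a square give
$$\frac{d}{dt}\int\rho\psi+\int\rho|\nabla\mu|^2=\int\rho\Big[|\nabla\mu-\nabla g|^2+\partial_t\psi-|\nabla g|^2+\nabla\mu\cdot\nabla(g-\chi)\Big].$$
The last term vanishes in $K$. Outside $K$ we have $\rho\nabla\mu=\nabla\rho+\rho\nabla U$, which does not involve the control. We integrate this term by parts, with $n$ the normal pointing out of $K$, and drop the square. The right-hand side is then at least
$$\int_K\rho\,\partial_t\psi+\int_{K^c}\rho\Big[e^{-g}(\partial_t-\mathcal L)e^{g}+(\partial_t+\mathcal L)\chi\Big]-\int_{\partial K}\rho\,\partial_n(g-\chi).$$
This is nonnegative for every $\rho$ provided that
$$\begin{gathered}(\partial_t-\mathcal L)e^g\ge0\ \text{ and }\ (\partial_t+\mathcal L)\chi\ge0\ \text{ outside }K,\\ \partial_n(g-\chi)\le0\ \text{ on }\partial K,\qquad\partial_t\psi\ge0\ \text{ in }K.\end{gathered} \tag{8}$$
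Integrating over time and using (2), we find
$$\langle W\rangle\ge-F_i+\int\rho_0\psi_0+\int\rho_\tau(\ln\rho_\tau+V_f-\psi_\tau). \tag{9}$$
By the Gibbs inequality, the last integral is at least $-\ln\int e^{\psi_\tau-V_f}$.

Now fix $t_0>0$ and $\epsilon>0$, and choose
$$g=\ln(h_{t_0+t}+\epsilon),\qquad\chi=\frac{h_{t_0+\tau}}{1+\epsilon}.$$
The function $e^g$ plays the role of the Gaussian in [4]. The time-independent function $\chi$ is what improves on (7).

We check the conditions (8):

- Outside $K$, $(\partial_t-\mathcal L)e^g=0$ and $\mathcal L\chi\ge0$.
- In $K$, $\psi$ is constant.
- On $\partial K$, $(1+\epsilon)\partial_n(g-\chi)=\partial_n(h_{t_0+t}-h_{t_0+\tau})\le0$. Indeed, this difference is nonpositive outside $K$ and zero on $\partial K$.

We let $\epsilon\to0$ in (9) by monotone convergence and then apply the Gibbs inequality. With
$$\Omega_t=\int h_t\,e^{h_t-1-V_f}\,dx , \tag{10}$$
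we obtain
$$-\langle W\rangle\le F_i+\ln\Omega_{t_0+\tau}+\int\rho_0\,(1-h_{t_0+\tau}-\ln h_{t_0}). \tag{11}$$
The right-hand side is finite for every $\rho_0$ of Sec. II, since $\ln h_{t_0}\ge-C(1+|x|^2)$.

If the particle starts in $K$, the last term vanishes and we may let $t_0\to0$. This leaves
$$\boxed{-\langle W\rangle\le F_i+\ln\Omega_\tau .} \tag{12}$$
Inequality (12) holds for every local protocol, every duration and every dimension. Since $h_\tau\le1$, it is stronger than the second bound in (7).

## VI. Derivation of the maximal work in two or more dimensions

Let $d\ge2$ and $U=0$, and let $\rho_0$ be smooth and vanish outside $K$. Denote by $W_{\max}(\tau)$ the supremum of $-\langle W\rangle$ over local protocols from $V_i$ to $V_f$. We show that (12) is asymptotically attained.

### The upper bound

We use the classical asymptotics of the Wiener sausage [13]:
$$S(\tau)\sim\mathrm{Cap}(K)\,\tau\quad(d\ge3),\qquad S(\tau)\sim\frac{4\pi\tau}{\ln\tau}\quad(d=2).$$
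Here $\mathrm{Cap}(K)$ is the infimum of $\int|\nabla f|^2$ over decaying functions with $f=1$ on $K$.

Seen from its midpoint, a sausage of duration $2\tau$ is the union of two independent sausages of duration $\tau$. Hence
$$\int h_\tau^2=2S(\tau)-S(2\tau)=o(S(\tau)).$$
Since $1\le e^h\le1+(e-1)h$ on $[0,1]$, and $V_f$ vanishes outside $K$, it follows that $\Omega_\tau\sim S(\tau)/e$.

### A protocol that attains it

Let $b\ge0$ be smooth and vanish outside $K$. Suppose that $\kappa>0$ and $\sigma\ge0$ satisfy
$$\int(1+b)|\nabla f|^2+\sigma\int f^2\ge\kappa\int\rho_0f^2\qquad\text{for all }f\in H^1. \tag{13}$$
We quench at $t=0$, follow the protocol
$$e^{-V(x,t)}=m(x,t)=1+b(x)+\kappa(\tau-t)\rho_0(x), \tag{14}$$
and quench to $V_f$ at $t=\tau$.

Write $\rho=mf$, so that $\partial_t(mf)=\nabla\cdot(m\nabla f)$. Put $N=\int mf^2$. Then $N(0)=\int\rho_0^2/m\le1/(\kappa\tau)$, and (13) gives
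$$\dot N=-2\int m|\nabla f|^2+\kappa\int\rho_0f^2\le2\sigma N-\kappa\int\rho_0f^2 .$$
Consequently
$$N(\tau)+\kappa\int_0^\tau\!\!\int\rho_0f^2\le\frac{e^{2\sigma\tau}}{\kappa\tau}.$$

The work has three parts.

1. By (3), the first quench costs at most $-\ln(\kappa\tau)-F_i$.
2. The ramp costs $\kappa\int_0^\tau\!\int\rho_0f$. By the Cauchy–Schwarz inequality, this is at most $(\kappa\tau)^{1/2}(\kappa\int_0^\tau\!\int\rho_0f^2)^{1/2}\le e^{\sigma\tau}$.
3. The last quench acts only in $K$. It costs at most $C\sqrt{N(\tau)}$, where $C$ depends only on $K$, $b$ and $V_f$.

Together,
$$-\langle W\rangle\ge F_i+\ln(\kappa\tau)-e^{\sigma\tau}\big(1+C/\sqrt{\kappa\tau}\big). \tag{15}$$
It remains to find good constants in (13).

*The case $d\ge3$.* Take $\sigma=0$ and $b=nb_1$, where $b_1$ is smooth, positive in the interior of $K$ and zero outside. Let $\kappa_n$ be the best constant in (13). Testing with functions equal to one on $K$ shows that $\kappa_n\le\mathrm{Cap}(K)$.

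Choose $f_n$ with $\int\rho_0f_n^2=1$ and $\int(1+nb_1)|\nabla f_n|^2\le\kappa_n+1/n$. By the Sobolev and Rellich theorems, a subsequence converges in $L^2(K)$, and its gradients converge weakly in $L^2(\mathbb R^d)$. The limit $f$ satisfies $\int b_1|\nabla f|^2=0$, so it is constant on $K$. The normalization makes this constant $\pm1$. Since $\kappa_n$ increases with $n$,
$$\lim\kappa_n\ge\int|\nabla f|^2\ge\mathrm{Cap}(K).$$
In (15) we now let $\tau\to\infty$ and then $n\to\infty$.

*The case $d=2$.* Take $b=0$ and $\sigma=\delta/\tau$. The kernel of $(\sigma-\Delta)^{-1}$ is $G_\sigma(x)=K_0(\sqrt\sigma|x|)/2\pi$, with $K_0$ the modified Bessel function. Apply the Schur test to the operator $\sqrt{\rho_0}\,G_\sigma\sqrt{\rho_0}$. It shows that (13) holds with
$$\frac1\kappa=\sup_{x\in K}\int G_\sigma(x-y)\rho_0(y)\,dy=\frac{\ln(1/\sigma)}{4\pi}+O(1).$$
Thus $\kappa\tau\sim4\pi\tau/\ln\tau$. In (15) we let $\tau\to\infty$ and then $\delta\to0$.

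In both cases the lower bound meets (12), and we have proved
$$\boxed{W_{\max}(\tau)=F_i+\ln\frac{S(\tau)}{e}+o(1),\qquad d\ge2 .} \tag{16}$$

## VII. Derivation of the maximal work in one dimension

In one dimension $K$ is an interval, and we can allow the tails of the potential to be driven too. Fix a function $k\ge0$ with $xk(x)\to0$ as $x\to\infty$. Let $W_{\max}$ now be the supremum over all protocols with
$$|\partial_xV(x,t)|\le k(|x|)\quad\text{outside }K .$$
This includes driven wells with tails of order $1/|x|$ and bounded amplitude. The choice $k=0$ gives the local protocols with $U=0$. Again $\rho_0$ is smooth and vanishes outside $K$.

### The limiting problem

We rescale to $y=x/\sqrt\tau$ and measure time in units of $\tau$. The region $K$ then shrinks to the origin.

Call a weakly continuous curve of probability measures $(\varrho_t)_{0\le t\le1}$, with velocity field $v$, *admissible* if, in the sense of distributions,
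$$\varrho_0=\delta_0,\qquad\partial_t\varrho+\partial_y(v\varrho)=0,\qquad v\varrho=-\partial_y\varrho\ \text{ for }y\ne0 .$$
Such a curve diffuses freely except at the origin, where mass may be stored and released. Define
$$\mathcal C=\int\varrho_1\ln\varrho_1+\int_0^1\!\!\int v^2\,d\varrho_t\,dt,\qquad-\ln c=\inf_{\text{admissible}}\mathcal C . \tag{17}$$

We need three standard facts [14].

- A curve with action $\Sigma=\int\!\!\int v^2d\varrho\,dt$ moves at most $\sqrt{\Sigma|t-t'|}$ in quadratic Wasserstein distance between times $t$ and $t'$.
- The action is convex and weakly lower semicontinuous in $(\varrho,v\varrho)$.
- The entropy $\int\varrho\ln\varrho$ is convex, and is weakly lower semicontinuous when second moments stay bounded.

### No protocol does better than $c$

The dissipation $\Sigma$ is invariant under the rescaling. So (2) becomes
$$\langle W\rangle+F_i+\tfrac12\ln\tau=\mathcal C[\varrho^{(\tau)}]+\int\varrho^{(\tau)}_1(y)\,V_f(\sqrt\tau y)\,dy, \tag{18}$$
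where $\varrho^{(\tau)}$ is the rescaled solution.

Take a sequence of protocols with $\tau\to\infty$ along which (18) is bounded above. The final second moment $m_2$ obeys $\sqrt{m_2}\le\sqrt\Sigma+o(1)$, and the entropy is at least $-\frac12\ln(2\pi e\,m_2)$. Hence $\Sigma$, $m_2$ and the entropy are all bounded.

A subsequence of the curves and their currents therefore converges weakly, and the limit starts at $\delta_0$. For $|y|\ge\delta$, the rescaled force is at most $\sqrt\tau\,k(\sqrt\tau|y|)$, which tends to zero uniformly. So the limit is admissible.

The entropy and moment bounds make the final densities uniformly integrable, so the last term of (18) tends to zero. Lower semicontinuity now gives
$$W_{\max}\le F_i+\ln(c\sqrt\tau)+o(1).$$
This half of the argument holds for every fixed $\rho_0$ of Sec. II, whether or not it is supported in $K$.

### Reduction to regular curves

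Take an admissible curve of finite cost. By convexity we may symmetrize it under $y\to-y$, which makes $v=0$ at the origin.

Extend the curve by $\delta_0$ for $t<0$ and by free diffusion for $t>1$. During free diffusion, entropy plus accumulated action is constant. Now convolve in time with a smooth probability density supported in $(0,\epsilon)$. By convexity, the cost of the new curve on $[0,1+\epsilon]$ is at most the original cost. Rescaling diffusively to unit duration adds $\frac12\ln(1+\epsilon)$.

The result has the form
$$\varrho_t=M(t)\delta_0+q(|y|,t),$$
with $M$ smooth, $M(0)=1$ and $M(1)=0$. For $y>0$, the function $q$ solves the heat equation with zero initial data. All its time derivatives are bounded in $L^1$, and $\partial_y^2\partial_t^jq=\partial_t^{j+1}q$. Hence $q$ is bounded and smooth up to $y=0$.

Put $u(t)=q(0,t)$. The mass on each half-line is then
$$(Iu)(t)=\int_0^t\frac{u(t')\,dt'}{\sqrt{\pi(t-t')}},\qquad\text{so}\qquad M+2Iu=1. \tag{19}$$

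Finally, mix this curve, with a small weight, with the admissible curve $u=\sqrt\pi/4$, $M=1-\sqrt t$. The latter has finite cost, so by convexity the cost rises arbitrarily little. After mixing, $u>0$ on $[0,1]$. The ratio $a=M/u$ is positive on $[0,1)$ and smooth on $(0,1]$, with $a(1)=0$ and $\dot a=O(t^{-1/2})$.

On the half-line,
$$\frac d{dt}\int q\ln q+\int\frac{(\partial_yq)^2}{q}=-(1+\ln u)\,\partial_yq(0,t),\qquad 2\,\partial_yq(0,t)=\dot M .$$
Using this and integrating by parts twice, we find
$$\mathcal C=-\int_0^1\dot M\,(1+\ln u)\,dt=-\ln a(0)-\int_0^1\dot a\,u\,dt . \tag{20}$$
Thus curves of this regular kind come arbitrarily close to the infimum (17).

### A protocol for each regular curve

Let $r(y)=\sqrt\tau\rho_0(\sqrt\tau y)$. In rescaled variables, use the protocol
$$e^{-V}=m=1+a(t)\,r(y),$$
with quenches from $V_i$ and to $V_f$. Write the rescaled density as $mf$, and put $u_\tau=\int rf$ and $N=\int mf^2$.

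By (3), the first quench costs at most $-\ln(a(0)\sqrt\tau)-F_i$. The ramp costs $-\int\dot a\,u_\tau\,dt$. We show that this tends to $-\int\dot a\,u\,dt$.

As in Sec. VI, $N(0)\le1/a(0)$. With $\|\cdot\|$ the $L^2$ norm,
$$\dot N\le-2\|\partial_yf\|^2+|\dot a|\int rf^2 .$$
On $[0,\frac12]$ we use $\int rf^2\le N/a$ and the integrability of $\dot a$. On $[\frac12,1]$ we use $\int rf^2\le\sup f^2\le\|f\|\,\|\partial_yf\|$ and the boundedness of $\dot a$.

Gronwall's inequality then bounds $N$ and $\int_0^1\|\partial_yf\|^2dt$ uniformly in $\tau$. Since $u_\tau^2\le\int rf^2$, the functions $u_\tau$ are bounded in $L^\infty(0,\frac12)$ and in $L^2(0,1)$.

The rescaled interval $K$ has length $\ell=|K|/\sqrt\tau$. On it, $f$ differs from $u_\tau$ by at most $\sqrt\ell\,\|\partial_yf\|$. The mass inside it is $au_\tau+O(\sqrt{\ell N})$. The mass on each outer half-line is $I$ applied to the boundary value of $f$. Conservation of mass therefore gives
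$$au_\tau+2Iu_\tau\to1\quad\text{in }L^2(0,1).$$
Every weak limit of $u_\tau$ thus solves $au+2Iu=1$. Because $a>0$ on $[0,1)$, this is a weakly singular Volterra equation of the second kind. Its solution is unique, and by (19) it is $u$. The two bounds on $u_\tau$ then give $\int\dot a\,u_\tau\to\int\dot a\,u$.

The cost of the last quench tends to zero, because the final density is bounded in $L^2$ and hence uniformly integrable. By (20), $\langle W\rangle+F_i+\frac12\ln\tau\le\mathcal C+o(1)$. Taking the infimum over regular curves proves
$$\boxed{W_{\max}(\tau)=F_i+\ln\big(c\sqrt\tau\big)+o(1),\qquad d=1 .} \tag{21}$$
Equations (16) and (21) are the main result.

### Bounds on the constant

For a lower bound, take $M=1-t^p$. Equation (19) gives $u=\Gamma(p+1)\,t^{p-1/2}/[2\Gamma(p+\frac12)]$. The first expression in (20) then yields
$$c\ge\frac{2\Gamma(p+\frac12)}{\Gamma(p+1)}\,e^{-1/(2p)} .$$
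At $p=5/4$ this exceeds $1.08$.

For an upper bound, we may take $k=0$ and $V_f=0$, because $c$ does not depend on them. Put
$$B(z)=\sqrt\pi\,e^{z^2}\mathrm{erfc}\,z,\qquad E(z)=e^{-z^2}(1-zB),\qquad z=\frac{\mathrm{dist}(x,K)}{2\sqrt t}.$$
In Sec. V choose
$$e^g=\sqrt t\,E(z),\qquad\chi=-\tfrac12\ln t-\int_0^zB ,$$
with $t$ shifted by $t_0>0$, which is sent to zero at the end.

We have $B'=2zB-2$ and $E'=-e^{-z^2}B$. These identities show that all conditions (8) hold with equality. Moreover $\psi$ depends only on $z$, and $\psi=0$ on $K$. Comparing (9) with (21) gives
$$c\le4\int_0^\infty e^{\psi(z)}dz,\qquad-\psi'=B+\frac1{1/B-z}.$$

A known inequality for the error function [15] states that
$$B\ge\frac{\pi}{(\pi-1)z+\sqrt{z^2+\pi}} .$$
With $\zeta=z+\sqrt{z^2+\pi}$, it reads $1/B\le z+1/\zeta=(\zeta^2-\pi+2)/(2\zeta)$. Hence
$$-\psi'\ge\zeta+\frac{2\zeta}{\zeta^2-1.14}\ge3.37 .$$
The last step is equivalent to $\zeta^3-3.37\zeta^2+0.86\zeta+3.8418\ge0$. For $\zeta\ge\sqrt\pi$, this cubic has its minimum at $\zeta\approx2.111$, where it exceeds $0.04$. So $c\le4/3.37$, and
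$$1.08<c<1.19 .$$
These bounds fix the additive constant in (21) to within $0.1\,k_BT$.

## VIII. A physical interpretation

Restoring units, the main result reads
$$W_{\max}=F_i+k_BT\ln\Lambda_d+o(1),\qquad
\Lambda_d=\begin{cases}c\sqrt{D\tau},&d=1,\\[2pt] \dfrac{4\pi D\tau}{e\ln(D\tau/|K|)},&d=2,\\[8pt] \mathrm{Cap}(K)\,D\tau/e,&d\ge3,\end{cases}$$
where $F_i=\int\rho_0(V_i+k_BT\ln\rho_0)$. The particle delivers as much work as in a reversible expansion into a box of volume $\Lambda_d$.

The following heuristic picture explains the case $d\ge3$. The outside acts as a dilute particle reservoir. Releasing the particle at the steady rate $1/\tau$ maintains the density $u=1/(D\,\mathrm{Cap}(K)\,\tau)$ at the surface of $K$. The chemical potential there is $k_BT(1+\ln u)=-k_BT\ln\Lambda_d$. Its constant term accounts for the factor $1/e$. By (16), the Jensen bound (7) overestimates the maximal work by exactly $k_BT$ in the limit, for all $d\ge2$.

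We can also compare with unrestricted control. There the dissipation can be reduced to the squared Wasserstein distance divided by the duration [6]. The rescaled cost becomes $\int\varrho_1(\ln\varrho_1+|y|^2)$, whose minimum corresponds to the volume $(\pi D\tau)^{d/2}$. To leading order, the work lost through locality is therefore:

- a constant between $0.39\,k_BT$ and $0.50\,k_BT$ for $d=1$;
- $k_BT\ln\ln\tau$ for $d=2$;
- $(d/2-1)\,k_BT\ln\tau$ for $d\ge3$.

## IX. Examples

*A well of finite range on the line.* For $U=0$ we have $h_\tau=\mathrm{erfc}(\mathrm{dist}(x,K)/2\sqrt\tau)$. For every local protocol, (4) becomes
$$\langle e^{-W}\rangle_A=\frac{\int_Ke^{-V_f}+4\sqrt{\tau/\pi}}{\int_Ke^{-V_i}+4\sqrt{\tau/\pi}} .$$
At $\tau=0$ this reduces to the quench of Sec. III.

*The Gaussian well of Ref. [4].* If its depth and position stay in fixed bounded ranges, the well satisfies the tail condition of Sec. VII. Take any fixed relaxation time $t_0>0$ before the driving starts. For large $\tau$, no protocol extracts more than $F_i+\ln(1.19\sqrt\tau)$ on average, however many cycles it contains.

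*A spherical trap in three dimensions.* For a ball of radius $R$,
$$S(\tau)=\tfrac43\pi R^3+8\sqrt\pi R^2\sqrt\tau+4\pi R\tau ,$$
so $W_{\max}=F_i+\ln(4\pi R\tau/e)+o(1)$. The protocol (14) approaches this value with a well whose depth grows only like $\ln\tau$.

## X. Conclusion and Discussion

We have replaced the approximate fluctuation theorem behind (1) by the exact relations (4)–(6). We have replaced the bound itself by (11) and (12), which can be evaluated without knowing the protocol. Equations (16) and (21) give the optimal work in every dimension, including the additive constant.

Setting $V_i=V_f$ answers the question about cycles. A cycle of a finite-depth, finite-range potential can extract an arbitrarily large amount of work from a single localized particle. The amount grows only logarithmically with the duration, so the average power tends to zero.

The results have three limitations. First, attainability was proved for smooth initial densities supported in $K$; for other initial states we have only the upper bounds. Second, for $d\ge2$ the optimal value was found only for potentials that vanish outside $K$. Third, $c$ is characterized by (17) and bracketed, but we have no closed form for it.
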